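\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=22mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\rho}{\varrho}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

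\title{Sharp regularity and uniform approximation for the decorations\\ of branching Brownian motion with large displacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conditioned on reaching $\sqrt2\rho t$ at time $t$, a branching Brownian motion seen from its rightmost particle converges to a point process of law $\fD^\rho$. Berestycki, Brunet, Cortines and Mallein constructed these laws backward in time for $\rho>1$ and proved that they are weakly continuous on $(1,\infty]$. We extend the construction to $\rho=1$ and find the modulus of continuity on the whole range: on a bounded window, the total variation distance between $\fD^\rho$ and $\fD^{\rho'}$ is of exact order $|1/\rho-1/\rho'|$ for all $\rho,\rho'\in[1,\infty]$. The family is analytic on $(1,\infty)$. We also prove that when the maximum lies a distance $z$ ahead of its typical position, the particles within distance $v$ of it have the law of a decoration up to an error $O(v/z)$. This bound is uniform in time, $z$ and $v$, and its order is optimal. The main tool is that the velocity of the level sets of the Fisher-KPP solution is a martingale along the path of the rightmost particle.
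\end{abstract}

\section{Introduction}

Near the tip of a spatial branching process, particles come in clusters of close relatives. These clusters, known as \emph{decorations}, carry the microscopic structure of the extremal process, and they are far less explicit than the Poisson process to which they are attached. This article concerns a one-parameter family of decorations and the way it depends on its parameter.

Consider a standard binary branching Brownian motion, with branching rate one, started from the origin. Write $(X_t(i),i\in\mathcal N_t)$ for the positions at time $t$, $M_t$ for their maximum, and $\cE^*_t=\sum_{i}\delta_{X_t(i)-M_t}$. For $\rho\in[1,\infty)$ the weak limit
\begin{equation}\label{eq:defD}
 \fD^\rho:=\lim_{t\to\infty}\P\big(\cE^*_t\in\cdot\mid M_t\ge\sqrt2\rho t\big)
\end{equation}
exists. The law $\fD^1$ is the decoration in the extremal process of branching Brownian motion \cite{ABBS,ABK}. The laws with $\rho>1$ play the same role for variable speed branching Brownian motions \cite{BH14,BH15}. We let $\fD^\infty$ be the law of the deterministic measure $\delta_0$. The probability of the conditioning event is governed, for $\rho>1$, by the constant
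\[
 C(\rho):=\rho\lim_{t\to\infty}t^{1/2}\e^{(\rho^2-1)t}\,\P(M_t\ge\sqrt2\rho t),
\]
see \cite{CR88,DMS}.

Berestycki, Brunet, Cortines and Mallein \cite{BBCM} described both objects by following the rightmost particle backward in time. Take a path $Y$, the \emph{spine}, a Poisson process $(\sigma_k)$ of rate $2$ on $\R_+$, and branching Brownian motions $X^{(k)}$, the \emph{side trees}, all independent. For $T\in[0,\infty]$ set
\begin{equation}\label{eq:defDT}
 \cD_T=\delta_0+\sum_{k:\,\sigma_k\le T}\ \sum_{i\in\mathcal N^{(k)}_{\sigma_k}}\delta_{X^{(k)}_{\sigma_k}(i)-Y_{\sigma_k}},
 \qquad \Omega_T=\{\cD_T((0,\infty))=0\}.
\end{equation}
Under $\bP^\rho$, the spine is $Y_s=\sqrt2\rho s+B_s$, with $B$ a Brownian motion.

\begin{thm}[{\cite[Theorem 1.1]{BBCM}}]\label{thm:A}
For $\rho\in(1,\infty)$, we have $C(\rho)=\bP^\rho(\Omega_\infty)/\sqrt{4\pi}>0$ and $\fD^\rho=\bP^\rho(\cD_\infty\in\cdot\mid\Omega_\infty)$. The function $C$ is continuous on $[1,\infty]$ with $C(1)=0$ and $C(\infty)=1/\sqrt{4\pi}$, and $\rho\mapsto\fD^\rho$ is weakly continuous on $(1,\infty]$.
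\end{thm}

The value $\rho=1$ is left out, as $\bP^1(\Omega_\infty)=0$. Other descriptions of $\fD^1$ are available: one through a path built from a Bessel process \cite{ABBS}, and one as a weak limit of conditioned bridges \cite{CHL}. Brunet \cite{Bru} expanded $C(1+\epsilon)$ up to $O(\epsilon^3)$. His theorem allows compact perturbations of the step initial condition in the Fisher-KPP equation, so it also applies to Laplace functionals. For this reason we do not claim mere weak continuity at $\rho=1$ as new. Chataignier \cite{Cha} obtained the tail of $M_t$ in the whole moderate deviation regime. For branching random walks, see \cite{Luo} for large deviations and \cite{CL} for moderate ones. None of these works gives total variation estimates for the conditioned laws.

Our aim is to obtain such estimates, with the right order, on the whole range of parameters. For a signed measure $\mu$ on the space of point measures, let $\|\mu\|_v$ be the supremum of $|\mu(F)|$ over measurable $F$ with values in $[0,1]$ that depend only on the restriction to $[-v,0]$. For a point measure with maximum $0$, let $G\in[0,\infty]$ be the gap between its two largest atoms. Throughout, $K$ and $c$ are universal positive constants that may change from line to line, and subscripts indicate any dependence on parameters.

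\begin{theorem}\label{thm:reg}
Let $v\ge1$.
\begin{enumerate}[label=(\roman*)]
\item For every $\rho\in[1,\infty)$, including $\rho=1$, we have $\|\bP^\rho(\cD_T\in\cdot\mid\Omega_T)-\fD^\rho\|_v\to0$ as $T\to\infty$.
\item For all $\rho,\rho'\in[1,\infty]$,
\[
 c\,\Big|\frac1\rho-\frac1{\rho'}\Big|\le\|\fD^\rho-\fD^{\rho'}\|_v\le K_v\Big|\frac1\rho-\frac1{\rho'}\Big|.
\]
For finite $\rho,\rho'$, we also have $\|\fD^\rho-\fD^{\rho'}\|_v\le Kv|\rho-\rho'|$.
\item On $(1,\infty)$, the function $C$ is real analytic, and $\rho\mapsto\fD^\rho$ is real analytic for the norm $\|\cdot\|_v$.
\item For all $\rho\in[1,\infty]$, we have $\lim_{a\downarrow0}a^{-1}\fD^\rho(G\le a)=\sqrt2/\rho$.
\end{enumerate}
\end{theorem}

The second result quantifies \eqref{eq:defD}, with a single bound for all moderate and large deviations. Let
\[
 m_t=\sqrt2t-\tfrac3{2\sqrt2}\log(1+t),\qquad \rho(t,x)=\max\big(1,x/(\sqrt2t)\big),
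\]
and let $\fD^{t,x}$ be the law of $\cE^*_t$ given $M_t=x$, in the version \eqref{eq:spine} below.

\begin{theorem}\label{thm:unif}
For all $t\ge1$, $x>m_t$ and $v\ge1$,
\begin{equation}\label{eq:upper}
 \|\fD^{t,x}-\fD^{\rho(t,x)}\|_v\le\frac{Kv}{x-m_t}.
\end{equation}
Conversely, if $2\le x-m_t\le ct$, then
\begin{equation}\label{eq:lower}
 \|\fD^{t,x}-\fD^{\rho(t,x)}\|_1\ge\frac{c}{x-m_t}.
\end{equation}
Both bounds remain true with $\P(\cE^*_t\in\cdot\mid M_t\ge x)$ in place of $\fD^{t,x}$.
\end{theorem}

In particular, the error in \eqref{eq:defD} is at most $Kv/((\rho-1)t+\log(1+t))$, uniformly in $\rho\ge1$. At $\rho=1$ it is exactly of order $1/\log t$. The factor $v$ in \eqref{eq:upper} cannot be replaced by $o(v)$, see Remark~\ref{rem:depth}.

The main difficulty is to show that, near the critical speed, the spine forgets its endpoint at the right rate. We deduce this from an exact identity: the velocity of the level sets of the Fisher-KPP solution is a martingale along the spine. Combined with total positivity, this bounds the distance between the laws of two spines by a difference of velocities.

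Section~\ref{sec:spine} recalls the spinal decomposition and gathers barrier estimates. Section~\ref{sec:crit} constructs the spine at $\rho=1$. Section~\ref{sec:super} treats $\rho>1$ and proves \eqref{eq:upper}. Section~\ref{sec:gap} studies the gap $G$ and completes the proofs of both theorems. Some open questions are collected in Section~\ref{sec:open}.

\section{Spinal decomposition and barrier estimates}\label{sec:spine}

The function $u(t,x)=\P(M_t>x)$ solves $\partial_tu=\frac12\partial_x^2u+u(1-u)$. Let $p=-\partial_xu$, let $g_t$ be the centred Gaussian density of variance $t$, and let $\psi(z)=1+z_+$. If $w$ is a position at time $r$, we call $\bar w=w-m_r$ its \emph{height}. The time will always be clear from the context. It is classical \cite{Bra,Fang} that for some $\gamma\in(0,1]$,
\begin{equation}\label{eq:tail}
 \P(|M_t-m_t|\ge z)\le K\e^{-\gamma z}\qquad(t,z\ge0).
\end{equation}

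Under $\bP^{t,x}_{s,y}$, let $Y$ be a Brownian bridge from $(s,y)$ to $(t,x)$, carrying the side trees with \emph{ages} $\sigma_k\in(s,t]$. We write $\bP[\,\cdot\,]$ for expectations. The probability that these trees put no atom in $(0,\infty)$ is
\[
 S(s,y;t,x)=\bP^{t,x}_{s,y}\Big[\exp\Big(-2\int_s^tu(r,Y_r)\,\dd r\Big)\Big],
\]
which is non-decreasing in $y$ and in $x$. Let $\bQ^{t,x}_{s,y}$ be the law conditioned on this event. When $(s,y)=(0,0)$ we simply write $\bP^{t,x}$, $\bQ^{t,x}$ and $S(t,x)$. The spinal decomposition at the maximum \cite[Lemma 2.1]{BBCM}, disintegrated over the endpoint of the spine, states that
\begin{equation}\label{eq:spine}
 p(t,x)=\e^tg_t(x)S(t,x)\qquad\text{and}\qquad \fD^{t,x}=\bQ^{t,x}(\cD_t\in\cdot).
\end{equation}

Let $k(s,y;t,x)=\e^{t-s}g_{t-s}(x-y)S(s,y;t,x)$. By the Feynman-Kac formula, this is the fundamental solution of the linearised equation
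\begin{equation}\label{eq:lin}
 \partial_tw=\tfrac12\partial_x^2w+(1-2u)w.
\end{equation}
Under $\bQ^{t,x}$ and given $Y_r=y$, the parts before and after time $r$ are independent, with laws $\bQ^{r,y}$ and $\bQ^{t,x}_{r,y}$. The density of $Y_r$ is
\begin{equation}\label{eq:q}
 q^{t,x}_r(y)=\frac{p(r,y)\,k(r,y;t,x)}{p(t,x)}=\frac{\bP^{t,x}(Y_r\in\dd y)}{\dd y}\,\frac{S(r,y)S(r,y;t,x)}{S(t,x)}.
\end{equation}
Like any one-dimensional heat kernel with bounded potential, $k$ is totally positive \cite{KM}: for $x<x'$, the ratio $k(r,y;t,x')/k(r,y;t,x)$ is non-decreasing in $y$. In particular, $Y_r$ is stochastically increasing in $x$ under $\bQ^{t,x}$.

We have $p(t,x)\le\e^tg_t(x)$, and $p(t,x)\le \e\,\E[g_1(x-M_{t-1})]$ for $t>1$. Hence, after decreasing $\gamma$,
\begin{equation}\label{eq:pbound}
 p(t,x)\le K(1+t^{-1/2})\,\e^{-\gamma|\bar x|}.
\end{equation}

In the rest of this section, $L=t-s$ and $d=\bar y\wedge\bar x$. As $m$ is convex, under $\bP^{t,x}_{s,y}$ we have
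\begin{equation}\label{eq:bridge}
 \bar Y_{s+\theta}=Z_\theta+f(\theta),\qquad 0\le f(\theta)\le2\log\big(1+\theta\wedge(L-\theta)\big),
\end{equation}
where $Z$ is a Brownian bridge of length $L$ from $\bar y$ to $\bar x$, and $f$ is the distance from $m$ to its chord. We use the following ballot estimate of Cortines, Hartung and Louidor, stated after a reflection.

\begin{thm}[{\cite[Proposition 1.1]{CHLs}}]\label{thm:B}
Let $\delta\in(0,1/2)$. Let $Z$ be a Brownian bridge of length $L$ from $z$ to $z'$, $(\sigma_k)$ a Poisson process of rate $2$, and $(\chi_\theta)_{\theta\ge0}$ random variables with $\P(|\chi_\theta|\ge a)\le\delta^{-1}\e^{-\delta a}$ for all $a\ge0$, all independent. Then
\[
 \P\Big(Z_{\sigma_k}+\chi_{\sigma_k}+\delta^{-1}\big(1+(\sigma_k\wedge(L-\sigma_k))^{1/2-\delta}\big)\ge0\text{ for all }\sigma_k\le L\Big)\le K_\delta\frac{\psi(z)\psi(z')}L.
\]
\end{thm}

\begin{lemma}\label{lem:S}
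Let $\Sigma=\min\big(1,\psi(\bar y)\psi(\bar x)/(1+L)\big)$. Then $S(s,y;t,x)\le K\Sigma$, and $S(s,y;t,x)\ge c\Sigma$ if $d\ge-1$. Moreover,
\begin{equation}\label{eq:1-S}
 1-S(s,y;t,x)\le K\big(1+d_+/\sqrt{1+L}\big)^{-4}.
\end{equation}
\end{lemma}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:B}, \eqref{eq:tail} and \eqref{eq:bridge}, with $\chi_\theta$ distributed as $m_{s+\theta}-M_{s+\theta}$.

If $d\ge-1$, the event $\{\min Z>-2\}$ has probability $1-\e^{-2(\bar y+2)(\bar x+2)/L}\ge c\Sigma$. Given this event, $Z+2$ is a three-dimensional Bessel bridge, which dominates the one from $0$ to $0$. The conditional mean of $u(s+\theta,Y_{s+\theta})\le K\e^{-\gamma Z_\theta}$ is therefore at most $K(1+\theta\wedge(L-\theta))^{-3/2}$. This has a bounded integral, and Jensen's inequality gives the lower bound.

For \eqref{eq:1-S} we may assume $d\ge\sqrt{1+L}$. According to whether $Z$ goes below $d/2$ or not, we get $1-S\le\e^{-d^2/2L}+KL\e^{-\gamma d/2}$, which is enough.
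\end{proof}

For $r\ge1$, the quantity $\e^rg_r(m_r+z)$ is comparable to $r\exp(-\sqrt2z-(z+m_r-\sqrt2r)^2/2r)$. So \eqref{eq:spine} and Lemma~\ref{lem:S} give
\begin{equation}\label{eq:plow}
 p(r,m_r+z)\ge c\qquad(r\ge1,\ -1\le z\le2),
\end{equation}
and, after integration,
\begin{equation}\label{eq:ubounds}
 c\,\psi(z)\e^{-\sqrt2z-z^2/2r}\le u(r,m_r+z)\le K\psi(z)\e^{-\sqrt2z-z^2/4r}\qquad(r\ge1,\ 0\le z\le r).
\end{equation}

The spine of $\bQ^{t,x}$ behaves diffusively up to the time
\[
 T_*=T_*(t,x):=\min\big(t,\,t^2/\psi(\bar x)^2\big).
\]

\begin{lemma}\label{lem:q}
Let $\bar x\ge0$ and $1\le r\le t/2$. Then $q^{t,x}_r(y)\le K\psi(\bar y)^2r^{-3/2}$. If also $r\le T_*/2$, then
\[
 q^{t,x}_r(y)\le K\psi(\bar y)^2r^{-3/2}\e^{-\bar y^2/4r}\ \ (y\in\R),\qquad
 q^{t,x}_r(y)\ge c_\Lambda\psi(\bar y)^2r^{-3/2}\ \ (0\le\bar y\le\Lambda\sqrt r).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:S}, the last fraction in \eqref{eq:q} is at most $K\psi(\bar y)^2/r$. It is at least $c_\Lambda\psi(\bar y)^2/r$ in the range of the lower bound, since there $\psi(\bar y)\le K_\Lambda r$ and $\psi(\bar y)\psi(\bar x)\le K_\Lambda t$. Under $\bP^{t,x}$, the variable $\bar Y_r$ is Gaussian with variance in $[r/2,r]$. If $r\le T_*$, its mean lies in $[0,K\sqrt r]$ by \eqref{eq:bridge}.
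\end{proof}

Given $v\ge1$, let $A_{s,t}$ be the event that a side tree of age in $(s,t]$ puts an atom in $[-v,\infty)$.

\begin{lemma}\label{lem:return}
For all $s<t$, all $x,y\in\R$ and $v\ge1$,
\[
 \bQ^{t,x}_{s,y}(A_{s,t})\le K\frac v{v+d_+}\Big(1+\frac{(d-2v)_+}{\sqrt{1+L}}\Big)^{-4}.
\]
\end{lemma}

\begin{proof}
We first show that, if $d\ge0$,
\begin{equation}\label{eq:green}
 \int_s^t\bQ^{t,x}_{s,y}\big[\e^{-\gamma|\bar Y_r|}\big]\dd r\le\frac K{1+d}\Big(1+\frac d{\sqrt{1+L}}\Big)^{-4}.
\end{equation}
The bounds we use are symmetric under time reversal, so we only treat $r=s+\theta$ with $\theta\le L/2$. Put $\eta=\min(1,\psi(\bar x)/(1+L))$. Lemma~\ref{lem:S} gives
\[
 \frac{S(s,y;r,w)S(r,w;t,x)}{S(s,y;t,x)}\le K\frac{\max(1,\eta\psi(\bar y))}{1+\theta}\,\psi(\bar w)^2.
\]
Under $\bP^{t,x}_{s,y}$, the variable $\bar Y_r$ is Gaussian, with variance in $[\theta/2,\theta]$ and mean at least $\ell=(1-\theta/L)\bar y+(\theta/L)\bar x$. With $\lambda=1+\ell/\sqrt{1+\theta}$, it follows that
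\[
 \bP^{t,x}_{s,y}\big[\psi(\bar Y_r)^2\e^{-\gamma|\bar Y_r|}\big]\le K(1+\theta)^{-1/2}\lambda^{-8}.
\]
Now $\psi(\bar y)+\eta\theta\le2+2\ell$, so $2\lambda\ge(\psi(\bar y)+\eta\theta)/\sqrt{1+\theta}$. As $\eta\le1\le\psi(\bar y)$, this yields $4\lambda^2\ge\eta\psi(\bar y)$. It also yields $3\lambda\ge1+\psi(\bar y)/\sqrt{1+\theta}$, and clearly $\lambda\ge1+d/\sqrt{1+L}$. The integrand in \eqref{eq:green} is thus at most
\[
 K(1+\theta)^{-3/2}\lambda^{-6}\le K\Big(1+\frac d{\sqrt{1+L}}\Big)^{-4}(1+\theta)^{-1/2}\big(\sqrt{1+\theta}+\psi(\bar y)\big)^{-2}.
\]
Integrating over $\theta\ge0$ proves \eqref{eq:green}.

The lemma is trivial if $d\le2v$, so let $d>2v$. With $S_b=S(s,y-b;t,x-b)$, we have $\bQ^{t,x}_{s,y}(A_{s,t})=1-S_v/S_0$. Cut $[0,v]$ into $\lceil v\rceil$ intervals $[b,b+\delta]$ with $\delta\le1$. For each of them, \eqref{eq:tail} gives
\[
 1-\frac{S_{b+\delta}}{S_b}\le\bQ^{t,x-b}_{s,y-b}\Big[2\int_s^t\big(u(r,Y_r-\delta)-u(r,Y_r)\big)\dd r\Big]\le K\int_s^t\bQ^{t,x-b}_{s,y-b}\big[\e^{-\gamma|\bar Y_r|}\big]\dd r.
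\]
We apply \eqref{eq:green}, with heights at least $d/2$, and add up these bounds.
\end{proof}

Let $\bar x\ge0$ and $1\le s\le t/2$. Stochastic monotonicity and Lemma~\ref{lem:q} give $\bQ^{t,x}[1/\psi(\bar Y_s)]\le\bQ^{t,m_t}[1/\psi(\bar Y_s)]\le K/\sqrt s$. Conditioning on the spine at the ends of the interval, we deduce from Lemma~\ref{lem:return} that
\begin{equation}\label{eq:late}
 \bQ^{t,x}(A_{s,s'})\le\frac{Kv}{\sqrt s}\quad(s<s'\le t/2),\qquad
 \bQ^{t,x}(A_{s,t})\le Kv\Big(\frac1{\sqrt s}+\frac1{\psi(\bar x)}\Big).
\end{equation}

\section{The backward construction at the critical speed}\label{sec:crit}

Let $\cG_s$ be generated by the spine on $[0,s]$ and the side trees of age at most $s$. Let $\|\cdot\|_{\cG_s}$ be the total variation distance on $\cG_s$. Define
\[
 V(t,x)=\frac{\partial_tu(t,x)}{p(t,x)},
\]
the velocity of the level set of $u$ passing through $(t,x)$.

\begin{lemma}\label{lem:V}
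For $0<s<t$, the function $V(t,\cdot)$ is non-decreasing and $V(t,x)=\bQ^{t,x}[V(s,Y_s)]$. Moreover, let $x<x'$ and $y_1<y_2$, and let $H$ be the distribution function of $Y_s$ under $\bQ^{t,x}$. Then
\begin{equation}\label{eq:key}
 \min\big(H(y_1),1-H(y_2)\big)\big(V(s,y_2)-V(s,y_1)\big)\,\|\bQ^{t,x}-\bQ^{t,x'}\|_{\cG_s}\le V(t,x')-V(t,x).
\end{equation}
\end{lemma}

\begin{proof}
Monotonicity is the stretching property of \cite{KPP}, whose proof we recall. Given $x_1$ and $\delta>0$, choose $b$ with $u(t+\delta,x_1+b)=u(t,x_1)$. The function $w(r,x)=u(r+\delta,x+b)-u(r,x)$ solves a linear heat equation with bounded potential. At time $0$ it is negative for $x<0$ and positive for $x>0$. By total positivity, $w(t,x_1)=0$ implies $w(t,x)\ge0$ for $x>x_1$. So the level set through $(t,x)$ moves by at least $b$ during $[t,t+\delta]$, and we let $\delta\to0$.

The function $\partial_tu$ is a bounded solution of \eqref{eq:lin} on $[s,t]\times\R$. Hence $\partial_tu(t,x)=\int\partial_tu(s,y)k(s,y;t,x)\,\dd y$. After division by $p(t,x)$, this is the martingale identity, by \eqref{eq:q}.

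Let $H'$ be the distribution function of $Y_s$ under $\bQ^{t,x'}$. The two laws agree on $\cG_s$ conditionally on $Y_s$, and $q^{t,x'}_s/q^{t,x}_s$ is non-decreasing. Their distance on $\cG_s$ is therefore $D=\max(H-H')$. Furthermore, $H-H'$ is a concave function of $H$ that vanishes at $H=0$ and $H=1$, whence $H-H'\ge D\min(H,1-H)$. Inserting this in
\[
 V(t,x')-V(t,x)=\int\big(H(y)-H'(y)\big)\,\partial_yV(s,y)\,\dd y
\]
and keeping only $y\in[y_1,y_2]$ gives \eqref{eq:key}.
\end{proof}

To use \eqref{eq:key}, we need to know that $V(r,\cdot)$ varies by an amount of order $1/r$ over distances of order $\sqrt r$. Averaging in time provides this at enough times $r$.

\begin{lemma}\label{lem:osc}
There is $\Lambda>1$ such that the following holds for all large $T$.
\begin{enumerate}[label=(\roman*)]
\item There are $r\in[T,64T]$ and $y_1,y_2$ with $\sqrt T/2\le\bar y_1<\bar y_2\le2\Lambda\sqrt T$ and $V(r,y_2)-V(r,y_1)\ge1/T$.
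\item There is $r\in[T,2T]$ such that $V(r,w)-V(r,m_r)\le Kr^{-1}(1+\bar w/\sqrt r)^3$ whenever $0\le\bar w\le T/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $y_\zeta(r)$ by $u(r,y_\zeta(r))=\zeta\e^{-\sqrt2\zeta}$, so that $y_\zeta'(r)=V(r,y_\zeta(r))$. Let $\zeta$ be large and $r\ge2\zeta$. Evaluating \eqref{eq:ubounds} at $z=\zeta/2$ and $z=2\zeta$ shows that $\zeta/2\le\bar y_\zeta(r)\le2\zeta$. Using \eqref{eq:ubounds} again,
\begin{equation}\label{eq:level}
 \frac{\zeta^2}{16r}-K\le\sqrt2\big(\zeta-\bar y_\zeta(r)\big)\le\frac{2\zeta^2}r+K.
\end{equation}
Consequently, $y_{\Lambda\sqrt T}-y_{\sqrt T}$ increases by at least $\Lambda^2/(32\sqrt2)-K$ during $[T,64T]$. Choose $\Lambda$ so that this exceeds $63$. The mean value theorem gives (i).

By \eqref{eq:plow} and \eqref{eq:tail}, there is a level set $y_*$ of $u$ with $-K\le\bar y_*(r)\le0$ for all $r\ge1$. For $j\ge0$ such that $\zeta_j:=2^j\sqrt T\le T/2$, \eqref{eq:level} gives
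\[
 \int_T^{2T}\big(V(r,y_{\zeta_j}(r))-V(r,y_*(r))\big)\dd r\le K4^j,
\]
and the integrand is non-negative. Multiply by $8^{-j}$ and sum over $j$. We find $r\in[T,2T]$ at which the $j$th integrand is at most $K8^j/T$, for all these $j$ simultaneously. Given $w$, take the least $j$ with $\zeta_j\ge2\bar w$. Then $y_*(r)\le m_r\le w\le y_{\zeta_j}(r)$, and (ii) follows from the monotonicity of $V$.
\end{proof}

\begin{proposition}\label{prop:Q1}
There is a law $\bQ^1$ of an infinite spine with side trees such that
\[
 \|\bQ^{t,x}-\bQ^1\|_{\cG_s}\le Ks/T_*(t,x)\qquad(1\le s\le t,\ \bar x\ge0).
\]
\end{proposition}

\begin{proof}
Call $r$ \emph{good} if it is given by Lemma~\ref{lem:osc}(ii) for some $T$. We claim that for good $r$,
\begin{equation}\label{eq:good}
 \|\bQ^{r,w}-\bQ^{r,m_r}\|_{\cG_s}\le K\frac sr\Big(1+\frac{\bar w}{\sqrt r}\Big)^3\qquad(1\le s\le r,\ \bar w\ge0).
\end{equation}
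This is trivial if $\bar w>T/8$ or $s>r/128$. As the left side increases with $s$, we may also assume that $s$ is large. Lemma~\ref{lem:osc}(i) provides a time $s'\in[s,64s]$ and points $y_1<y_2$. By Lemma~\ref{lem:q}, both $\{Y_{s'}\le y_1\}$ and $\{Y_{s'}>y_2\}$ have $\bQ^{r,m_r}$-probability at least $c$. So \eqref{eq:key}, applied at time $s'$, bounds the left side of \eqref{eq:good} by $Ks(V(r,w)-V(r,m_r))$. The claim follows from Lemma~\ref{lem:osc}(ii).

Now let $r\le T_*(t,x)/2$ be good. On $\cG_r$, the law $\bQ^{t,x}$ is a mixture of the laws $\bQ^{r,w}$. By Lemma~\ref{lem:q}, the mixing law gives mass at most $K/r$ to $\{\bar w<0\}$, and the third moment of $\bar w_+/\sqrt r$ is bounded. Hence
\[
 \|\bQ^{t,x}-\bQ^{r,m_r}\|_{\cG_s}\le Ks/r\qquad(1\le s\le r).
\]
Thus $\bQ^{t,m_t}$ is Cauchy on each $\cG_s$ as $t\to\infty$. The limits are consistent and define $\bQ^1$, which satisfies $\|\bQ^1-\bQ^{r,m_r}\|_{\cG_s}\le Ks/r$. It remains to choose a good $r\in[T_*/4,T_*/2]$. If $T_*$ is too small for this, or if $s>r$, there is nothing to prove.
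\end{proof}

The law $\bQ^1$ inherits the Markov property, the bounds of Lemma~\ref{lem:q}, and the estimate $\bQ^1(A_{s,\infty})\le Kv/\sqrt s$. In particular, $\cD_\infty$ is locally finite under $\bQ^1$. From now on we write $\fD^1$ for its law. That this agrees with \eqref{eq:defD} will follow from Theorem~\ref{thm:unif} with $x=\sqrt2t$.

\begin{proposition}\label{prop:D1}
For all $t\ge1$, $x\in\R$ and $v\ge1$,
\[
 \|\fD^{t,x}-\fD^1\|_v\le Kv\Big(\frac1{\psi(\bar x)}+\frac{\psi(\bar x)}t\Big).
\]
\end{proposition}

\begin{proof}
Since $T_*^{-1/2}\le2(1/\psi(\bar x)+\psi(\bar x)/t)$, we may assume that $\bar x\ge0$ and that $T_*$ is large. Let $F$ be as in the definition of $\|\cdot\|_v$, and let $s_*$ be the largest power of $2$ not exceeding $T_*/4$. By \eqref{eq:late}, replacing $\cD_t$ and $\cD_\infty$ by $\cD_{s_*}$ costs at most $Kv(T_*^{-1/2}+1/\psi(\bar x))$. We then write
\[
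 F(\cD_{s_*})=F(\cD_1)+\sum_{s=1,2,4,\dots,s_*/2}\big(F(\cD_{2s})-F(\cD_s)\big).
\]
The expectations of the first term under $\bQ^{t,x}$ and $\bQ^1$ differ by at most $K/T_*$.

For the term of index $s$, condition on $Y_{4s}=w$. Under both laws, the conditional expectation is $\bQ^{4s,w}[F(\cD_{2s})-F(\cD_s)]$. Its modulus is at most $1$, and at most $Kv/\sqrt s$ if $\bar w\ge0$, by \eqref{eq:late}. The two laws of $Y_{4s}$ are at distance at most $Ks/T_*$, and each gives mass at most $K/s$ to $\{\bar w<0\}$. The two expectations of the sum therefore differ by at most
\[
 K\sum_s\Big(\frac v{\sqrt s}\,\frac s{T_*}+\min\Big(\frac s{T_*},\frac1s\Big)\Big)\le\frac{Kv}{\sqrt{T_*}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}(i)]
For $\rho>1$, almost surely only finitely many side trees reach $[-v,\infty)$, see \eqref{eq:first} below. The claim then follows from Theorem~\ref{thm:A}. For $\rho=1$, the conditional law is the mixture of the laws $\fD^{T,Y_T}$ with weight $S(T,Y_T)/\bP^1(\Omega_T)$. By Lemma~\ref{lem:S}, $S(T,y)\le K\psi(\bar y)/T$ and $\bP^1(\Omega_T)\ge c/\sqrt T$. By Proposition~\ref{prop:D1}, the distance to $\fD^1$ is at most
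\[
 KvT^{-1/2}\,\bP^1\big[1+\psi(\bar Y_T)^2/T\big]\le Kv/\sqrt T.\qedhere
\]
\end{proof}

\section{Uniform estimates above the critical speed}\label{sec:super}

We always write $\beta=\sqrt2\rho$, $\epsilon=\beta-\sqrt2$ and $\epsilon_*=\epsilon\wedge1$. For $\rho>1$, let $h=h(\rho)=\bP^\rho(\Omega_\infty)$ and $\bQ^\rho=\bP^\rho(\,\cdot\mid\Omega_\infty)$. Since $h=\lim_T\bP^\rho[S(T,Y_T)]$ and $\bar Y_T/T\to\epsilon$, Lemma~\ref{lem:S} shows that $h\ge c\epsilon_*$. It also shows that $S(t,\beta t)\ge c\epsilon_*$ for $t\ge1$. A Gaussian computation, using $\bar y\ge y-\sqrt2s$, gives
\begin{equation}\label{eq:first}
 \int g_s(y-\beta s)\,\e^{-\gamma(\bar y-v)_+}\dd y\le\bP^\rho\big[\e^{-\gamma\epsilon_*(B_s+\epsilon s-v)}\big]\le\e^{\gamma\epsilon_*(v-\epsilon s/2)}.
\end{equation}
With \eqref{eq:tail}, this shows that the expected number of side trees reaching $[-v,\infty)$ is finite under $\bP^\rho$.

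We treat three families $(\Phi_T)$ of observables together. Each comes with a time scale $\tau$ and an amplitude $\alpha$.
\begin{enumerate}[label=(\alph*)]
\item $\Phi_T=F(\cD_T)-\fD^1(F)$, with $F$ as in the definition of $\|\cdot\|_v$. Here $\tau=\max(\epsilon^{-2},4v/\epsilon)$ and $\alpha=\min(1,\epsilon v)$.
\item $\Phi_T=\Phi-\bQ^1[\Phi]$, with $\Phi\in[0,1]$ measurable for $\cG_s$, $s\ge1$. Here $\tau=\max(\epsilon^{-2},s)$ and $\alpha=\min(1,\epsilon^2s)$.
\item $\Phi_T=1$. Here $\alpha=1$, and $\tau$ is any number at least $\max(\epsilon^{-2},\epsilon^{-1})$.
\end{enumerate}
In all cases $\tau\ge\max(\epsilon^{-2},\epsilon^{-1})$. For $T\ge\tau$ set
\[
 \phi_T(y)=\bP^{T,y}[\Phi_T\one_{\Omega_T}],\qquad\Delta_T(y)=\bP^{2T,y}\big[\Phi_{2T}\one_{\Omega_{2T}}-\Phi_T\one_{\Omega_T}\big].
\]
These functions do not depend on $\rho$. We keep the notation $B_T=Y_T-\beta T$ under the bridge laws.

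\begin{lemma}\label{lem:incr}
For $T\ge\tau$, we have $\bP^\rho[(1+B_T^2/T)|\phi_T(Y_T)|]\le K\alpha\epsilon_*$ and
\[
 \bP^\rho\big[(1+B_{2T}^2/T)|\Delta_T(Y_{2T})|\big]+|\Delta_T(2\beta T)|\le K\alpha\epsilon_*(\tau/T)^2.
\]
\end{lemma}

\begin{proof}
Let $R=1+(|B_T|+|B_{2T}|)/\sqrt T$. As $\epsilon T\ge\max(1,\sqrt T)$, we have
\begin{equation}\label{eq:R}
 \psi(\bar Y_T)+\psi(\bar Y_{2T})\le K\epsilon TR,\qquad S(T,Y_T)\le K\epsilon_*R.
\end{equation}

We first claim that
\begin{equation}\label{eq:phi}
 |\phi_T(Y_T)|\le K\alpha\epsilon_*R^3+U,
\end{equation}
where $U=S(T,Y_T)\one_{\{\bar Y_T<0\}}$ in case (b) with $\alpha<1$, and $U=0$ otherwise. If $\alpha=1$, this follows from \eqref{eq:R}. If $\alpha<1$, then $\epsilon<1$ and $T\ge1$. In case (a), Lemma~\ref{lem:S} and Proposition~\ref{prop:D1} then give
\[
 |\phi_T(Y_T)|\le Kv\big(1/T+\psi(\bar Y_T)^2/T^2\big)\le Kv\epsilon^2R^2.
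\]
In case (b), on $\{\bar Y_T\ge0\}$, Proposition~\ref{prop:Q1} gives $|\phi_T(Y_T)|\le K\epsilon R\cdot s\epsilon^2R^2$. This proves \eqref{eq:phi}.

To bound $U$, note that by \eqref{eq:spine}, for $\bar y<0$,
\[
 g_T(y-\beta T)S(T,y)=\e^{\beta y-(1+\beta^2/2)T}p(T,y)\le T^{-3/2}\e^{-\epsilon^2T/2-\beta|\bar y|}p(T,y).
\]
As $p(T,\cdot)$ is a probability density, we obtain
\begin{equation}\label{eq:U}
 \bP^\rho[R^2U]\le KT^{-3/2}(1+\epsilon^2T)\e^{-\epsilon^2T/2}\le K\alpha\epsilon_*(\tau/T)^2.
\end{equation}
Here we used that $\tau=\epsilon^{-2}$ and $\alpha\ge\epsilon^2$ when $U\not\equiv0$. The first assertion of the lemma follows.

Next, write
\[
 \Phi_{2T}\one_{\Omega_{2T}}-\Phi_T\one_{\Omega_T}=(\Phi_{2T}-\Phi_T)\one_{\Omega_{2T}}-\Phi_T(\one_{\Omega_T}-\one_{\Omega_{2T}}).
\]
Let $S'=S(T,Y_T;2T,Y_{2T})$. Given $(Y_T,Y_{2T})$, the conditional expectation of this expression has modulus at most
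\[
 E_T:=S(T,Y_T)\,S'\,\bQ^{2T,Y_{2T}}_{T,Y_T}(A_{T,2T})+|\phi_T(Y_T)|(1-S'),
\]
where the first term is present only in case (a).

Put $d=\bar Y_T\wedge\bar Y_{2T}$, so that $d\ge\epsilon T-\sqrt TR$. In case (a) we have $2v\le\epsilon T/2$. Using $1+(b-R)_+\ge b/R$ for $b\ge0$, we get
\[
 1+\frac{(d-\epsilon T/2)_+}{\sqrt{1+T}}\ge\frac{\epsilon T}{2R\sqrt{1+T}}\ge\frac1{3R}\sqrt{T/\tau}.
\]
Hence \eqref{eq:1-S} gives $1-S'\le KR^4(\tau/T)^2$. In case (a), Lemma~\ref{lem:S} and \eqref{eq:R} give $S'v/(v+d_+)\le K\min(1,\epsilon vR)\le K\alpha R$. Combining these bounds with Lemma~\ref{lem:return}, \eqref{eq:R} and \eqref{eq:phi},
\[
 E_T\le K\alpha\epsilon_*R^7(\tau/T)^2+U.
\]
The moments of $R$ are bounded under $\bP^\rho$, so $\bP^\rho[R^2E_T]\le K\alpha\epsilon_*(\tau/T)^2$ by \eqref{eq:U}. The same bound holds for $\bP^{2T,2\beta T}[E_T]$, since under this law $B_{2T}=0$ and the density of $B_T$ is at most $\sqrt2g_T$.
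\end{proof}

\begin{lemma}\label{lem:tele}
Let $\phi_\infty=\bP^\rho[\Phi_\infty\one_{\Omega_\infty}]$. This is a $\mathcal C^1$ function of $\beta$, and for $t\ge2\tau$,
\[
 |\phi_\infty|\le K\alpha\epsilon_*,\qquad|\partial_\beta\phi_\infty|\le K\alpha\epsilon_*\sqrt\tau,\qquad|\phi_t(\beta t)-\phi_\infty|\le K\alpha\epsilon_*\tau/t.
\]
\end{lemma}

\begin{proof}
Choose $T_0=2^{-n}t\in[\tau,2\tau)$ and let $T$ run over $T_0,2T_0,4T_0,\dots$ Then
\begin{align*}
 \phi_\infty&=\bP^\rho[\phi_{T_0}(Y_{T_0})]+\sum_T\bP^\rho[\Delta_T(Y_{2T})],\\
 \phi_t(\beta t)&=\bP^{t,\beta t}[\phi_{T_0}(Y_{T_0})]+\sum_{T\le t/4}\bP^{t,\beta t}[\Delta_T(Y_{2T})]+\Delta_{t/2}(\beta t).
\end{align*}
The first bound is immediate from Lemma~\ref{lem:incr}. For the second, use $\partial_\beta\bP^\rho[f(Y_T)]=\bP^\rho[B_Tf(Y_T)]$. By Lemma~\ref{lem:incr}, the differentiated series converges locally uniformly in $\beta$ and is bounded by $K\alpha\epsilon_*\sum_T\sqrt T(\tau/T)^2$.

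For $r\le t/2$, the density of the law of $Y_r$ under $\bP^{t,\beta t}$ with respect to its law under $\bP^\rho$ is $(1-r/t)^{-1/2}\exp(-B_r^2/(2(t-r)))$. It differs from $1$ by at most $K(r+B_r^2)/t$. Subtracting the two expansions,
\[
 |\phi_t(\beta t)-\phi_\infty|\le K\alpha\epsilon_*\Big(\frac\tau t+\sum_{T\le t/4}\frac Tt\Big(\frac\tau T\Big)^2+\sum_{T\ge t/2}\Big(\frac\tau T\Big)^2\Big)\le K\alpha\epsilon_*\frac\tau t.\qedhere
\]
\end{proof}

In case (c), the lemma says that
\begin{equation}\label{eq:h}
 |S(t,\beta t)-h|\le K\epsilon_*\tau/t,\qquad|\partial_\beta h|\le K\epsilon_*\sqrt\tau.
\end{equation}
In cases (a) and (b), we have $\bQ^\rho[\Phi_\infty]=\phi_\infty/h$ and $\bQ^{t,\beta t}[\Phi_t]=\phi_t(\beta t)/S(t,\beta t)$. Using \eqref{eq:h} with the same $\tau$, we obtain for $t\ge\max(1,2\tau)$
\begin{equation}\label{eq:ratio}
 |\bQ^\rho[\Phi_\infty]|\le K\alpha,\qquad|\partial_\beta\bQ^\rho[\Phi_\infty]|\le K\alpha\sqrt\tau,\qquad|\bQ^{t,\beta t}[\Phi_t]-\bQ^\rho[\Phi_\infty]|\le K\alpha\tau/t.
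\end{equation}
In case (a), $\alpha\sqrt\tau\le2v$ and $\alpha\tau\le4v/\epsilon$. The first two bounds in \eqref{eq:ratio} thus prove that
\begin{equation}\label{eq:lip}
 \|\fD^\rho-\fD^{\rho'}\|_v\le Kv|\rho-\rho'|\qquad(\rho,\rho'\in[1,\infty)).
\end{equation}
In case (b), $\alpha\sqrt\tau=\min(\epsilon s,\sqrt s)$ and $\alpha\tau=s$. So for $\cG_s$-measurable $\Phi\in[0,1]$,
\begin{equation}\label{eq:spinelip}
 |\bQ^\rho[\Phi]-\bQ^1[\Phi]|\le K\epsilon^2s,\qquad|\partial_\beta\bQ^\rho[\Phi]|\le K\epsilon_*s.
\end{equation}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:unif}]
Let $\rho=\rho(t,x)$. Along with \eqref{eq:upper}, we prove the following estimate for the spine:
\begin{equation}\label{eq:spineunif}
 \|\bQ^{t,x}-\bQ^{\rho(t,x)}\|_{\cG_s}\le Ks/t\qquad(1\le s\le t,\ \bar x\ge0).
\end{equation}
Suppose first that $\epsilon^2t<2$, which includes the case $\rho=1$. Then $\psi(\bar x)\le K\sqrt t$. Proposition~\ref{prop:D1} and \eqref{eq:lip} give \eqref{eq:upper}, while Proposition~\ref{prop:Q1} and \eqref{eq:spinelip} give \eqref{eq:spineunif}.

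Suppose now that $\epsilon^2t\ge2$, so that $x=\beta t$ and $\bar x\le K\epsilon t$. If $t\ge2\tau$, both estimates follow from the last bound in \eqref{eq:ratio}. If $t<2\tau$, then $\bar x\le Kv$ in case (a) and $t<2s$ in case (b), so they are trivial.

Finally, given $M_t\ge x$, the overshoot $w=M_t-x$ has a density proportional to
\[
 \e^{-wx/t-w^2/2t}\,S(t,x+w)/S(t,x).
\]
The last ratio lies in $[1,K(1+w)]$ by Lemma~\ref{lem:S}, and $x/t\ge1/3$. Therefore
\begin{equation}\label{eq:over}
 \E[M_t-x\mid M_t\ge x]\le Kt/x.
\end{equation}
By \eqref{eq:upper} and \eqref{eq:lip}, $\|\fD^{t,x+w}-\fD^\rho\|_v\le Kv/\bar x+Kvw/t$. Averaging over $w$ and using $x\ge\bar x$ concludes the proof.
\end{proof}

\begin{remark}\label{rem:depth}
Fix $\rho>1$. Under $\bP^{t,\beta t}$, a first moment bound shows that with high probability $\cD_t$ has no atom below $-(\beta+3)t$. Under $\bP^\rho$, with high probability, the first side tree of age greater than $(\beta+4)t/\beta$ puts an atom at $-(\beta+4)t+o(t)$. Both conditionings have probability bounded below, so $\|\fD^{t,\beta t}-\fD^\rho\|_{(\beta+5)t}\to1$. Hence $v$ cannot be replaced by $o(v)$ in \eqref{eq:upper}.
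\end{remark}

\section{Analyticity and the gap between the two rightmost particles}\label{sec:gap}

\subsection{An integral representation}

Let $F$ depend on the restriction to $[-v,0]$, with $|F|\le1$. The process $T\mapsto F(\cD_T)\one_{\Omega_T}$ changes only at the times $\sigma_k$. Summing its jumps with the compensation formula gives, for $\rho>1$,
\begin{equation}\label{eq:comp}
 h(\rho)\,\fD^\rho(F)=F(\delta_0)+2\int_0^\infty\!\dd s\int_\R\dd y\;g_s(y-\beta s)\,\nu_{s,y}(F),
\end{equation}
where
\[
 \nu_{s,y}(F)=\bP^{s,y}\Big[\one_{\Omega_s}\big(F(\cD_s+\mathcal X)\one_{\{\max\mathcal X\le0\}}-F(\cD_s)\big)\Big]
\]
and $\mathcal X=\sum_i\delta_{X_s(i)-y}$ is built from an independent branching Brownian motion. The signed measure $\nu_{s,y}$ does not depend on $\rho$, and $|\nu_{s,y}(F)|\le2u(s,y-v)$.

\begin{proof}[Proof of Theorem~\ref{thm:reg}(iii)]
For complex $\beta$, we have $|g_s(y-\beta s)|=\e^{s(\operatorname{Im}\beta)^2/2}g_s(y-s\operatorname{Re}\beta)$. By \eqref{eq:tail} and \eqref{eq:first}, the right side of \eqref{eq:comp} is holomorphic and bounded in a complex neighbourhood of any $\beta_0>\sqrt2$, uniformly in $F$. By Cauchy's estimates, its Taylor series converges in norm. The choice $F=1$ shows that $h=\sqrt{4\pi}\,C$ is analytic, and we divide by $h>0$.
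\end{proof}

\begin{lemma}\label{lem:infty}
Let $\pi_v(F)=\int_{-v}^0\big(F(\delta_0+\delta_x)-F(\delta_0)\big)\dd x$. As $\rho\to\infty$, in the norm $\|\cdot\|_v$,
\[
 \fD^\rho=\fD^\infty+O_v(\beta^{-1}),\qquad\partial_\beta\fD^\rho=-2\beta^{-2}\pi_v+O_v(\beta^{-5/2}).
\]
\end{lemma}

\begin{proof}
With probability $\e^{-3s}$, neither the spine nor the tree defining $\mathcal X$ branches before time $s$. Conditionally on this event, the expectation defining $\nu_{s,y}(F)$ equals
\[
 \nu^0_{s,y}(F)=\int_{-v}^\infty g_s(x+y)\big(F(\delta_0+\delta_x)\one_{\{x\le0\}}-F(\delta_0)\big)\dd x.
\]
On the complementary event, we bound the integrand by twice the number of atoms of $\mathcal X$ in $[-v,\infty)$. This yields $|\nu_{s,y}(F)-\nu^0_{s,y}(F)|\le Ks\e^s\P(B_s>y-v)$. Since $\int_0^\infty g_{2s}(x+\beta s)\,\dd s=\beta^{-1}\e^{-\beta x_+}$, formula \eqref{eq:comp} becomes
\[
 h\,\fD^\rho(F)=(1-2\beta^{-2})F(\delta_0)+2\beta^{-1}\pi_v(F)+\mathcal R_\beta(F).
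\]
We have $\P(B_{2s}>\beta s-v)\le\e^{v-(\beta-1)s}$. So for $\beta\ge6$, using the Cauchy-Schwarz inequality for the derivative,
\begin{align*}
 |\mathcal R_\beta(F)|&\le K\int_0^\infty s\,\e^{v-(\beta-2)s}\dd s\le K_v\beta^{-2},\\
 |\partial_\beta\mathcal R_\beta(F)|&\le K\int_0^\infty s^{3/2}\e^{v/2-(\beta-3)s/2}\dd s\le K_v\beta^{-5/2}.
\end{align*}
Taking $F=1$ gives $h=1+O(\beta^{-2})$ and $\partial_\beta h=O(\beta^{-5/2})$. The lemma follows on dividing by $h$.
\end{proof}

\subsection{Small gaps}

\begin{proof}[Proof of Theorem~\ref{thm:reg}(iv)]
The case $\rho=\infty$ is trivial. Under $\bQ^\rho$ and given $Y$, the side trees form a Poisson process, restricted to the trees that put no atom in $(0,\infty)$. Thus
\[
 \fD^\rho(G>a)=\bQ^\rho\Big[\exp\Big(-2\int_0^\infty\big(u(s,Y_s-a)-u(s,Y_s)\big)\dd s\Big)\Big].
\]
By Lemma~\ref{lem:q} and \eqref{eq:spineunif}, $\bQ^\rho[\e^{-\gamma|\bar Y_s|}]\le K(1+s)^{-3/2}$ for all $\rho\in[1,\infty)$. With \eqref{eq:pbound}, dominated convergence shows that $a^{-1}\fD^\rho(G\le a)$ tends to
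\[
 I(\rho)=2\int_0^\infty\bQ^\rho[p(s,Y_s)]\,\dd s.
\]
By the same domination and \eqref{eq:spinelip}, $I$ is continuous on $[1,\infty)$. It is therefore enough to treat $\rho>1$.

The function $w=u(1-u)$ satisfies $\partial_tw=\frac12\partial_x^2w+(1-2u)w+p^2$, and tends to $0$ in $L^1$ as $t\to0$. By Duhamel's formula, $w(t,x)=\int_0^t\!\int p(s,y)^2k(s,y;t,x)\,\dd y\,\dd s$. Multiply by $\e^{\beta x-(1+\beta^2/2)t}$ and integrate over $x$. An integration by parts, with $\partial_xw=-(1-2u)p$, gives
\[
 \bP^\rho\Big[\one_{\Omega_t}\int_0^tp(s,Y_s)\,\dd s\Big]=\e^{-(1+\beta^2/2)t}\int\e^{\beta x}w(t,x)\,\dd x=\frac1\beta\,\bP^\rho\big[\one_{\Omega_t}(1-2u(t,Y_t))\big].
\]
Letting $t\to\infty$, by \eqref{eq:pbound} and \eqref{eq:first}, we find $hI/2=h/\beta$. Hence $I(\rho)=\sqrt2/\rho$.
\end{proof}

\begin{lemma}\label{lem:middle}
For every $\rho_0\in(1,\infty)$ there is $a\in(0,1)$ such that $\partial_\rho\fD^\rho(G\le a)$ is bounded away from $0$ near $\rho_0$.
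\end{lemma}

\begin{proof}
Take $F=\one_{\{G\le a\}}$ in \eqref{eq:comp}. The integrand defining $\nu_{s,y}(F)$ vanishes unless $\max\mathcal X\in[-a,0]$, or $\max\mathcal X>0$ and a side tree of age at most $s$ has its largest atom in $[-a,0]$. By \eqref{eq:tail} and \eqref{eq:pbound},
\[
 |\nu_{s,y}(F)|\le Ka\,(s^{-1/2}+s)\,\e^{-\gamma\bar y_+}.
\]
As in the proof of Theorem~\ref{thm:reg}(iii), the functions $\rho\mapsto a^{-1}\fD^\rho(G\le a)$ are thus holomorphic and uniformly bounded near $\rho_0$. On the real axis they converge to $\sqrt2/\rho$ as $a\to0$. By Vitali's theorem, their derivatives converge to $-\sqrt2/\rho^2$ uniformly near $\rho_0$.
\end{proof}

\subsection{Gaps larger than one}

Let $J(t,x)=k(0,-1;t,x)/p(t,x)$. Shifting the spine by one unit gives
\begin{equation}\label{eq:gap1}
 \fD^{t,x}(G>1)=\frac{S(0,-1;t,x-1)}{S(t,x)}=\e^{x/t-1/2t}\,\frac{S(t,x-1)}{S(t,x)}\,J(t,x-1).
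\end{equation}
By Lemma~\ref{lem:S}, this is at least $c$ when $\bar x\ge0$. Hence $\fD^\rho(G>1)\ge c$ for all $\rho\ge1$.

\begin{lemma}\label{lem:J}
Let $J(\rho)=\e^{-\beta}\fD^\rho(G>1)$. Then $|\partial_\beta J(\rho)|\le K\epsilon_*$ for $\rho>1$, and $|J(t,x)-J(\rho(t,x))|\le K/t$ for $t\ge1$ and $\bar x\ge0$.
\end{lemma}

\begin{proof}
Decompose the paths contributing to $k(0,-1;t,x)$ according to the first integer $n\ge1$ with $\bar Y_n\ge0$. Those with a given $n<t$ contribute $\bQ^{t,x}[\xi_n(Y_n)]$ to $J(t,x)$, where
\[
 \xi_n(w)=\one_{\{\bar w\ge0\}}\frac{g_n(w+1)}{g_n(w)S(n,w)}\;\bP^{n,w}_{0,-1}\Big[\e^{-2\int_0^nu(r,Y_r)\dd r}\,;\ \bar Y_1,\dots,\bar Y_{n-1}<0\Big].
\]
If $j\ge1$ and $\bar Y_j,\bar Y_{j+1}<0$, then $S(j,Y_j;j+1,Y_{j+1})\le1-c$, by \eqref{eq:plow} and \eqref{eq:bridge}. For $\bar w\ge0$ we also have $g_n(w+1)\le g_n(w)$ and $S(n,w)\ge c/n$. So $0\le\xi_n\le K\e^{-cn}$. For the same reasons, the remaining paths contribute at most $K\e^{-ct}$.

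By \eqref{eq:spineunif} and \eqref{eq:spinelip}, the function $\tilde J(\rho)=\sum_n\bQ^\rho[\xi_n(Y_n)]$ is continuous on $[1,\infty)$ and satisfies both claimed bounds. To identify it, take $\rho>1$ and $x=\beta t$ in \eqref{eq:gap1}, and let $t\to\infty$. The ratio $S(t,x-1)/S(t,x)$ tends to $1$ by \eqref{eq:h}. Hence $J=\tilde J$ on $(1,\infty)$, and at $\rho=1$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}(ii)]
The upper bounds follow from \eqref{eq:lip} and Lemma~\ref{lem:infty}. For the lower bound we may take $v=1$. Equip $[1,\infty]$ with the distance $|1/\rho-1/\rho'|$, for which it is compact. The map $\rho\mapsto\fD^\rho$ is continuous for $\|\cdot\|_1$, and injective by (iv). It is therefore enough to prove the lower bound in a neighbourhood of each point.

Near $\infty$ it follows from Lemma~\ref{lem:infty}, as $\pi_1(G\le1)=1$. Near a point of $(1,\infty)$ it follows from Lemma~\ref{lem:middle}. Near $1$, Lemma~\ref{lem:J} gives $\partial_\beta\fD^\rho(G>1)=\fD^\rho(G>1)+O(\epsilon)\ge c$.
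\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:unif}]
Let $z=\bar x\in[2,t/2]$. Changing the endpoint of the bridge and using \eqref{eq:plow},
\begin{align*}
 \frac{S(t,x)}{S(t,x-1)}&=\bQ^{t,x-1}\Big[\exp\Big(2\int_0^t\big(u(r,Y_r)-u(r,Y_r+r/t)\big)\dd r\Big)\Big]\\
 &\ge1+c\int_1^t\frac rt\,\bQ^{t,x-1}(0\le\bar Y_r\le1)\,\dd r.
\end{align*}
We claim that the last integral is at least $c/z$. If $z\ge\sqrt t$, then $T_*(t,x-1)=t^2/z^2\ge4$. For $r\in[T_*/4,T_*/2]$ the probability is at least $cr^{-3/2}$ by Lemma~\ref{lem:q}, and the claim follows.

If $z<\sqrt t$, take $t-r\in[z^2/4,z^2/2]$ and $\bar y\in[0,1]$ in \eqref{eq:q}. The bridge density is at least $c/z$, by \eqref{eq:bridge}. Lemma~\ref{lem:S} gives $S(r,y)\ge c/t$, $S(r,y;t,x-1)\ge c/z$ and $S(t,x-1)\le Kz/t$. So the probability is at least $cz^{-3}$, and the claim follows again.

Let $\rho=\rho(t,x)$, which is bounded and satisfies $x/t\le\beta$. From \eqref{eq:gap1} and Lemma~\ref{lem:J},
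\begin{equation}\label{eq:gaplow}
 \fD^{t,x}(G>1)\le\Big(1-\frac cz\Big)\e^\beta\Big(J(\rho)+\frac Kt\Big)\le\fD^\rho(G>1)-\frac cz+\frac Kt.
\end{equation}
This proves \eqref{eq:lower} when $z/t$ is small enough.

For the conditioning on $\{M_t\ge x\}$, assume $z\le t/4$. Then for every $w\ge0$,
\[
 \fD^{t,x+w}(G>1)\le\fD^\rho(G>1)-\frac c{z+w}+K\frac{1+w}t.
\]
Indeed, this follows from \eqref{eq:gaplow} and \eqref{eq:lip} if $w\le t/4$, and it is trivial otherwise. We average over the overshoot, whose mean is bounded by \eqref{eq:over}, and conclude by Jensen's inequality.
\end{proof}

\section{Open questions and future work}\label{sec:open}

Lemma~\ref{lem:J} shows that $\rho\mapsto\log\fD^\rho(G>1)$ has right derivative $\sqrt2$ at $\rho=1$. We have not proved that the whole family is differentiable there in total variation. Its exact order of smoothness at this point is unknown to us. It may well exceed that of $C$, whose expansion contains a term $\epsilon^2\log\epsilon$ \cite{Bru}.

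The lower bound \eqref{eq:lower} is proved only for $x-m_t\le ct$, and Remark~\ref{rem:depth} concerns a fixed $\rho>1$. For moderate deviations, the depth down to which $\fD^{t,x}$ and $\fD^1$ remain close could be larger than $x-m_t$. The reason is that old side trees may be hidden by the many atoms of younger ones, whose number is studied in \cite{HLW}. It would be interesting to determine this depth.

Finally, our proof of Proposition~\ref{prop:Q1} relies on total positivity and on the time derivative of $u$. Neither is available for a general branching random walk, and we do not know whether the rates of Theorem~\ref{thm:unif} persist in that setting.

\end{document}
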